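# A short proof of the maximin-share guarantees for two and three agent types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg and Shahkar proved that a 4/5-MMS allocation of indivisible goods exists when the agents have two distinct additive valuations, and a 16/21-MMS allocation when they have three. We prove both results by one short argument that relies only on Hall's theorem. A refinement of the last count shows that the same procedure gives 7/9 for three types, matching the best known constant.

## 1. Introduction

There are $n$ agents and a finite set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. Her *maximin share* [6] is

$$\mu_i=\max_{(P_1,\dots,P_n)}\ \min_j v_i(P_j),$$

where the maximum is over partitions of $M$ into $n$ bundles. An allocation is *$\alpha$-MMS* if every agent $i$ values her bundle at least $\alpha\mu_i$. Agents with the same valuation form a *type*.

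**Theorem 1** (Garg and Shahkar [9]). *Every instance with at most two types has a $4/5$-MMS allocation. Every instance with at most three types has a $16/21$-MMS allocation.*

### Previous results

Exact MMS allocations need not exist, even with two types [8]. For arbitrary additive instances, the guarantee has risen from $3/4$ [11] to $3/4+3/3836$ [2], then to $10/13$ (Heidari, Kaviani, Seddighin and Shahrezaei [12]), and then to $7/9$ (Huang and Zhou [14]). The last two results imply the three-type half of Theorem 1, but not the two-type half. Feige and Grinberg [7] obtain any ratio below 1 when $n$ is sufficiently large. To my knowledge, $4/5$ is still the best two-type bound valid for all $n$, and [9] contains its only proof.

The proof in [9] first repairs a maximin partition of the largest type by an iterative algorithm, analysed through four invariants and three numerical cases. It then treats two and three types with separate algorithms. The three-type algorithm has four cases. The last of these needs a further two-phase algorithm, whose analysis takes an appendix with seven subcases. The general proof in [14] is also long: it maintains an auxiliary allocation through three stages of an algorithm with three branches and four reduction rules.

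### What is new

Section 2 proves Theorem 1 in full, including the standard reductions. It makes three simplifications.

1. The iterative repair is replaced by a single round of independent trades, checked by one inequality.
2. One application of Hall's theorem replaces the case distinction, so the same procedure serves two and three types.
3. The two-phase algorithm and its appendix are replaced by ordinary bag filling and a count with weights 0, 1 and 2.

Section 3, which is not needed for Theorem 1, sharpens the last count to prove the following.

**Theorem 2.** *Every instance with at most three types has a $7/9$-MMS allocation.*

This statement is a special case of [14]. Only the short proof is new.

### Ideas taken from earlier work

The overall plan is that of [9]: the largest type proposes bundles that each contain one of the $n$ best goods, and the dissatisfied agents refill some of them. Such balanced bundles also appear in [13]. Step 0 below is standard [3, 4, 5, 10]. Step 2 is the matching step of the lone-divider method [1, 15]. Pairing goods in opposite orders is used in [9, 10], and the thresholds $1/3$ and $2/3$ in [3, 9].

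## 2. Proof of Theorem 1

**Proposition.** *Let $(k,\alpha)$ be $(2,4/5)$ or $(3,16/21)$. Suppose that $n$ agents have at most $k$ distinct valuations, and that for each valuation the goods can be partitioned into $n$ bundles each worth at least 1. Then the agents can be given disjoint bundles, each worth at least $\alpha$ to its owner.*

Theorem 1 follows by dropping the agents with $\mu_i=0$, merging bundles in the other agents' maximin partitions accordingly, and dividing each remaining $v_i$ by $\mu_i$.

Fix one such partition for each valuation and call its parts *witness bundles*. An agent *accepts* a set of goods if it is worth at least $\alpha$ to her. We use induction on $n$, the case $n=1$ being trivial.

### Step 0. Standard reductions

For each valuation, scale down the values inside each witness bundle so that the bundle is worth exactly 1. This only makes the task harder.

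Next, permute the values of each valuation, along with its witness bundles, so that $M=\{1,\dots,m\}$ and $v(1)\ge\dots\ge v(m)$ for every valuation $v$. This loses no generality. Given an allocation of the sorted instance, let the owners of goods $1,2,\dots$ in turn pick their favourite remaining good in the unsorted instance. The owner of good $j$ picks when at most $j-1$ goods are gone, so she gets at least her $j$-th largest value. Neither operation increases the number of types.

If some agent accepts $\{1\}$, give it to her and apply induction. This is possible because each valuation keeps $n-1$ intact witness bundles, to which any leftover goods can be added. Otherwise every good is worth less than 1, so $m>n$.

If some agent accepts $\{n,n+1\}$, again give it to her and apply induction. Indeed, for each valuation, two goods $a<b$ among $1,\dots,n+1$ share a witness bundle. Swap $b$ with $n+1$, and then $a$ with $n$. The other $n-1$ witness bundles lose no value and now avoid $\{n,n+1\}$.

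So assume that nobody accepts $\{1\}$ or $\{n,n+1\}$. Call goods $1,\dots,n$ *tops* and the other goods *fillers*. For every agent,

$$\text{each top is worth less than }\alpha,\quad\text{and each filler is worth less than }\alpha/2.\tag{1}$$

### Step 1. The largest type divides

**Lemma 1.** *For each valuation $v$, the goods can be partitioned into $n$ bundles, each containing exactly one top and worth at least $4/5$.*

*Proof.* Start with the witness bundles of $v$. In each bundle that contains tops, keep a most valuable top and call its other tops *surplus*. There are $n$ tops and $n$ bundles, so we can match the surplus tops bijectively with the bundles that have no top.

Let the surplus top $h$ be matched with the bundle $P$, and put $c=v(h)+1/5$. Choose an inclusion-minimal set $C\subseteq P$ with $v(C)\ge c/2$. One exists because $v(P)=1$. Then $v(C)\le c$, since $C$ is either a single filler, worth at most $v(h)$, or the union of two proper subsets, each worth less than $c/2$. Trade $h$ for $C$.

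After all these trades, every bundle has exactly one top. A bundle that received a top $h$ is worth at least $1+v(h)-c=4/5$.

A bundle that started with $q\ge1$ tops gave away $q-1$ of them, of total value at most $(q-1)/q$. In trading $h$ it lost $v(h)-v(C)\le\frac12\bigl(v(h)-\frac15\bigr)$. Its total loss is therefore at most

$$\frac12\left(\frac{q-1}{q}-\frac{q-1}{5}\right)=\frac15-\frac{(q-2)^2+1}{10q}<\frac15.\qquad\square$$

Apply Lemma 1 to a largest type. This type has at least $n/k$ agents, and each of them accepts all $n$ bundles.

### Step 2. Matching

Call a set $R$ of agents *deficient* if fewer than $|R|$ of these bundles are accepted by at least one member of $R$. If no set is deficient, Hall's theorem matches every agent to a bundle she accepts, and we are done.

Otherwise let $R$ be an inclusion-maximal deficient set, and put $r=|R|$ and $t=n-r$. No agent of the largest type lies in $R$, so

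$$t\ge n/k.$$

Set aside exactly $r$ bundles, including all those accepted by a member of $R$. By Hall's theorem, the $t$ agents outside $R$ can be matched to the other $t$ bundles so that each accepts her own. Indeed, if a set $X$ of them accepted fewer than $|X|$ of those bundles, then $R\cup X$ would be deficient.

Hand out these $t$ *matched bundles*. Each contains one top and is worth less than $\alpha$ to every agent in $R$.

### Step 3. Bag filling

Pool the goods of the $r$ bundles set aside. Put their $r$ tops into separate bags $B_1,\dots,B_r$, in order from **least to most** valuable. Then deal the pooled fillers, in order from **most to least** valuable, for as long as they last:

- *Round 1.* Deal one filler to each of $B_1,\dots,B_r$, in this order.
- *Round 2.* For $j=1,\dots,r$, deal fillers to $B_j$ until some waiting agent of $R$ accepts it (possibly at once), and give it to her.

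If all bags are given out, we are done. So suppose that the process gets stuck for lack of fillers, and let $v$ be the valuation of an agent who is still waiting. From now on all values refer to $v$, and $B_j$ denotes the final contents of bag $j$. The $r$ bags and the $t$ matched bundles partition $M$, so their values sum to $n$. We show that this is impossible.

By (1) in Round 1, and because our agent was waiting throughout Round 2,

$$\text{just before a bag received a filler, it was worth less than }\alpha.\tag{2}$$

By (1) and (2), every bag is worth less than $3\alpha/2$.

**Two types.** Here $\alpha=4/5$ and $r\le n/2$, so

$$n<\tfrac45\,t+\tfrac65\,r=\tfrac45\,n+\tfrac25\,r\le n,$$

a contradiction.

### Step 4. Three types

Now $\alpha=16/21$ and $r\le2t$. Call a bag *heavy* if it is worth more than $\alpha+1/3$.

**Lemma 2.** *At most $t$ bags are heavy.*

*Proof.* Give a good weight 2 if it is worth more than $2/3$, weight 1 if its value lies in $(1/3,2/3]$, and weight 0 otherwise. A set of weight at least 3 is worth more than 1. So each witness bundle has weight at most 2, and the total weight is at most $2n$.

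Suppose there are $b\ge1$ heavy bags. Let $B_s$ be any one of them and let $g$ be its last good. By (1) and (2), $g$ is a filler and $v(g)>1/3$. Hence $g$, all fillers dealt before $g$, and all tops have positive weight. It follows that $B_s$ has weight at least 3 and every bag has weight at least 2:

- If $g$ was dealt in Round 2, every bag contains two goods of positive weight, namely its top and its Round 1 filler. The bag $B_s$ contains $g$ as well.
- If $g$ was dealt in Round 1, then $B_s$ consists of $g$ and a top worth more than $\alpha+\frac13-\frac\alpha2>\frac23$. So this top and the tops of all later bags have weight 2. Each earlier bag contains two goods of positive weight.

Each matched bundle contains a top, so it has weight at least 1. Adding up gives $2r+b+t\le2n=2r+2t$, that is, $b\le t$. $\square$

The matched bundles are each worth less than $16/21$. The bags that are not heavy are each worth at most $23/21$, and the heavy bags less than $24/21$. By Lemma 2,

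$$n<\frac{16t+23r+t}{21}=n-\frac{2(2t-r)}{21}\le n.$$

This contradiction proves the Proposition and Theorem 1. $\blacksquare$

## 3. The same procedure gives 7/9 for three types

To prove Theorem 2, run Steps 0–3 with $k=3$ and $\alpha=7/9$. These steps need only $\alpha\le4/5$. Suppose again that bag filling gets stuck, and put

$$e_j=\max\{0,\ v(B_j)-\alpha\},\qquad z=\max_j e_j<\alpha/2<2/5.$$

Summing the values of the bags and the matched bundles gives $n<\alpha n+\sum_je_j$, so $\sum_je_j>2n/9$. Since $r\le2n/3$, this contradicts the following lemma.

**Lemma 3.** $\sum_je_j\le\max\{r/3,\ n/5\}$.

*Proof.* This is clear if $z\le1/3$, so assume $z>1/3$. Choose $s$ with $e_s=z$ and let $g$ be the last good of $B_s$. By (1) and (2), whenever $e_j>0$:

- **(a)** the last good of $B_j$ is a filler worth at least $e_j$;
- **(b)** if $B_j$ has exactly two goods, its top is worth at least $\alpha+e_j-\alpha/2\ge z+e_j$.

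In particular, $g$, all fillers dealt before $g$, and all tops are worth at least $z$.

For the purpose of counting, regard each good as a rod whose length is its value. From the goods of each bag $B_j$ we cut three disjoint pieces, of lengths $z$, $z$ and $e_j$. (If $e_j=0$, the third piece is empty and is assigned to the top.)

- Suppose $B_j$ has a Round 1 filler worth at least $z$. Cut $z$ from this filler and $z$ from the top. If the bag has a further good, cut $e_j$ from its last good, using (a). If not, cut $e_j$ from the top, using (b).
- Otherwise, $g$ must have been dealt in Round 1, with $s<j$. By (b) the top of $B_s$ is worth at least $2z$, and hence so is the top of $B_j$. Cut $z$ twice from the top of $B_j$, and cut $e_j$ from its last good, using (a).

Also cut $z$ from the top of each matched bundle. This gives $3r+t$ pieces, each of length at most $z$.

If a witness bundle contains $p$ pieces, their total length is at most

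$$\min\{pz,1\}\le2z+(p-2)(1-2z).$$

For $p\le2$ this inequality holds because $z\ge1-2z$. For $p\ge3$ the right side is at least 1. Summing over the $n=r+t$ witness bundles gives

$$(2r+t)z+\sum_je_j\le2nz+(r-t)(1-2z),$$

and so

$$\sum_je_j\le tz+(r-t)(1-2z).$$

The right side is linear in $z$. It equals $r/3$ at $z=1/3$ and $n/5$ at $z=2/5$. This proves the lemma and Theorem 2. $\blacksquare$

## 4. Remarks

**Types counted after preprocessing.** Garg and Shahkar also state Theorem 1 in terms of the number of types that remain after preprocessing. That form follows by applying Theorem 1 to the preprocessed instance. Their preprocessing consists of the operations of Step 0 and one more rule, which gives $\{2n-1,2n,2n+1\}$ to an agent who accepts it. The swap argument of Step 0 justifies this rule too, since three of the first $2n+1$ goods share a witness bundle. Our proof does not use it.

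**Running time.** Given one witness partition per type, the construction runs in polynomial time. In Step 1, find $C$ by deleting goods one at a time. In Step 2, start with any deficient set $R$, and enlarge it by a Hall violator $X$ whenever the matching fails. Exact maximin partitions therefore yield the stated ratios. Woeginger's approximation scheme [16] yields them up to any fixed $\varepsilon>0$ in polynomial time.
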